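\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\D}{\wt{\mathbb D}}
\newcommand{\up}{p^{\uparrow}}
\newcommand{\dn}{p^{\downarrow}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\inter}{int}
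\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Chaotic conservative models via winding numbers]{Chaotic conservative models for torus homeomorphisms via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia-Sassi and Tal proved that a torus homeomorphism whose rotation set has interior has a monotone factor with the same rotation set which preserves area, is mixing and continuum-wise expansive, and has horseshoes in every open set. We give a short proof that uses neither forcing theory nor pseudo-Anosov maps. The central fact, that every large continuum is stretched in the future or in the past, comes from comparing the winding numbers of arcs that cross an annulus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

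\subsection{Motivation}
One way to simplify a dynamical system is to collapse every piece of the space that the dynamics never stretches. For torus homeomorphisms with a large rotation set, Garc\'ia-Sassi and Tal \cite{GT24} showed that the result is again a torus homeomorphism, which is chaotic everywhere and has lost none of the rotation. The aim of this article is to derive their theorem from plane topology and a few classical results.

\subsection{Rotation sets and earlier proofs}
Let $\Homeo_0(\T^2)$ be the group of homeomorphisms of $\T^2=\R^2/\Z^2$ isotopic to the identity. The \emph{rotation set} $\rho(\wh f)$ of a lift $\wh f$ of $f\in\Homeo_0(\T^2)$ consists of all limits of sequences $(\wh f^{n_k}(z_k)-z_k)/n_k$ with $n_k\to+\infty$ \cite{MZ}. When it has interior, $f$ has many periodic orbits \cite{Fr} and positive entropy \cite{LM}. If moreover $f$ is $C^{1+\alpha}$, Addas-Zanata \cite{AZ} found a saddle whose invariant manifolds cut the plane into bounded pieces.

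We know of two proofs of Theorem \ref{thmA} below. The original one \cite{GT24}, whose plan is credited there to unpublished work of de Carvalho, Koropecki and Tal in the smooth case, uses forcing theory \cite{LT} to build foliated strips. It anchors continua to these strips, and finds horseshoes in pseudo-rectangles analysed by prime ends. The recent article \cite{GT26} treats all closed orientable surfaces of positive genus. It starts from a pseudo-Anosov representative relative to a finite set, which on the torus comes from \cite{LM} and Nielsen--Thurston theory. It then uses the generalized foliations of Fathi \cite{Fa} and Militon \cite{Mi} on a branched cover, Kato's stable continua, and again pseudo-rectangles. The proof given here is confined to the torus, and needs none of these tools.

\subsection{Statement of results}
A \emph{semiconjugacy} from $f$ to $g$ is a continuous surjection $\pi$ with $\pi f=g\pi$. It is \emph{monotone} if its fibres are connected.

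A continuum $K\subset\R^2$ is \emph{dynamically bounded} for $\wh f$ if $\sup_{n\in\Z}\diam \wh f^n(K)<\infty$. We call $f$ \emph{infinitely continuum-wise expansive} if only points are dynamically bounded. Every nontrivial continuum of $\T^2$ contains the projection of a nontrivial plane continuum, so its iterates then have unbounded lifted diameter.

For $K\subset\T^2$, let $s_{\pm n}(\varepsilon,K)$ be the largest size of a subset of $K$ in which any two points are more than $\varepsilon$ apart at some time in $[-n,n]$. The \emph{two-sided entropy} of $K$ is $h_\pm(f,K)=\lim_{\varepsilon\to0}\limsup_n\frac1n\log s_{\pm n}(\varepsilon,K)$.

\begin{mainthm}[\cite{GT24}]\label{thmA}
Let $\wh f$ be a lift of $f\in\Homeo_0(\T^2)$ with $\inter\rho(\wh f)\neq\varnothing$. There are a monotone semiconjugacy from $f$ to some $g\in\Homeo_0(\T^2)$, and a lift $\wh g$, such that:
\begin{enumerate}
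\item $\rho(\wh g)=\rho(\wh f)$;
\item $g$ preserves area;
\item $g$ is topologically mixing, and so is $\wh g$ if $0\in\inter\rho(\wh g)$;
\item $g$ is infinitely continuum-wise expansive;
\item $g$ is tight, that is, $h_\pm(g,K)>0$ for every nontrivial continuum $K\subset \T^2$;
\item every nonempty open set contains a Markovian horseshoe of $g$ (Definition \ref{def:horseshoe}), and the periodic points of $g$ are dense.
\end{enumerate}
\end{mainthm}

Items (1) and (2) give at once:

\begin{maincor}[\cite{GT24}]
Every rotation set with nonempty interior is the rotation set of a lift of an area-preserving element of $\Homeo_0(\T^2)$.
\end{maincor}

The factor exists because of the following bound, which we obtain with a linear rate of growth.

\begin{mainthm}[cf.\ \cite{GT24}]\label{thmC}
For $\wh f$ as in Theorem \ref{thmA} there is $M>0$ such that, for every continuum $K\subset\R^2$ with $\diam K\geq M$, the diameter of $\wh f^n(K)$ grows at least linearly as $n\to+\infty$ or as $n\to-\infty$.
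\end{mainthm}

Here is the idea. In the annulus $\R^2/(\{0\}\times\Z)$, take two fixed points of a power of the map that turn in opposite directions. An arc passing between them gains the same amount of twist at each iteration. A long continuum that drifts away in the future loses all its twist, so it must start out strongly twisted in one direction. One that drifts away in the past is strongly twisted in the other. Since disjoint arcs have nearly equal twist, no long continuum can avoid both.

\subsection{Organization of the article and sources}
Section \ref{sec:prelim} lists the results we quote. Apart from plane topology, the only input to Theorem \ref{thmC} is Franks' realization theorem. Le Calvez's transverse foliation is used only for the horseshoes, whose definition already involves a maximal isotopy.

Section \ref{sec:rays} proves Theorem \ref{thmC}. The drifting sets come from a construction of Birkhoff \cite{Bi}, used in this form by Addas-Zanata and Tal \cite{AT}. Forcing such sets to meet by comparing how they turn is an idea of Le Calvez \cite{LC87}, from his work on regions of instability. The resulting mesh plays the part of the invariant manifolds of \cite{AZ}.

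Section \ref{sec:factor} builds the factor and proves tightness. Section \ref{sec:mixing} proves mixing by a separation argument, which replaces the anchoring of \cite{GT24} and keeps its idea of letting periodic points push a continuum. Section \ref{sec:horseshoes} finds the horseshoes, by the pigeonhole principle applied to preimages of vertical lines. As in \cite{GT24}, leaves serve there as barriers, and crossings are detected by continua in the manner of \cite{KY}. Section \ref{sec:proof} concludes. The short arguments of Sections \ref{sec:factor} and \ref{sec:proof} follow \cite{GT24}, and we include them for completeness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Plane topology}
We write $x(z),y(z)$ for the coordinates of $z\in\R^2$, and $e_1,e_2$ for the standard basis. The \emph{width} and \emph{height} of a set are the diameters of its images under $x$ and $y$.

We use the Schoenflies theorem freely, and also boundary bumping \cite[Chapter 5]{Na}: every component of a proper closed subset $Y$ of a continuum meets the relative boundary of $Y$. The \emph{filling} of a plane continuum is its union with the bounded components of its complement. It has the same diameter, and is a nested intersection of closed disks containing it in their interiors.

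A \emph{rectangle} is a homeomorphic image of $[0,1]^2$. A continuum in a rectangle is \emph{vertical} if it meets the top and bottom sides, and \emph{horizontal} if it meets the left and right sides. The next fact is standard.

\begin{lemma}\label{lem:hex}
Every vertical continuum of a rectangle meets every horizontal one. A compact subset containing no vertical continuum is disjoint from some horizontal arc, and the same holds with the two words exchanged.
\end{lemma}

\subsection{Three classical theorems}

\begin{theorem}[Franks \cite{Fr}]\label{thm:franks}
If $F$ lifts an element of $\Homeo_0(\T^2)$ and $v\in\Z^2\cap\inter\rho(F)$, then $F(z)=z+v$ for some $z$.
\end{theorem}

\begin{theorem}[Moore, Roberts--Steenrod; see {\cite[\S25]{Da}}]\label{thm:moore}
Consider a closed equivalence relation on $\T^2$ each of whose classes is a nested intersection of closed disks containing it in their interiors. The classes are the fibres of a continuous map $\T^2\to\T^2$ homotopic to the identity.
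\end{theorem}

\begin{theorem}[Oxtoby--Ulam \cite{OU}; see \cite{AP}]\label{thm:OU}
A Borel probability on $\T^2$ with full support and no atoms is sent to Lebesgue measure by some homeomorphism.
\end{theorem}

Composing with a linear automorphism, we may take this homeomorphism homotopic to the identity.

Call a lift $F$ \emph{normalized} if $[-2,2]^2\subset\inter\rho(F)$. Then $F^{-1}$ is normalized too. If $\rho(\wh f)$ has interior, then $F=\wh f^q-w$ is normalized for some $q\geq1$ and $w\in\Z^2$, and we can take $w=0$ if $0\in\inter\rho(\wh f)$. Since $\wh f$ changes diameters by a bounded amount, $F$ and $\wh f$ have the same dynamically bounded continua. For a normalized $F$ we fix an integer $C\geq\sup|F(z)-z|$ and, by Theorem \ref{thm:franks}, points with
\[
F(\up)=\up+e_2,\quad F(\dn)=\dn-e_2,\quad F(p^{\to})=p^{\to}+2e_1,\quad F(p^{\leftarrow})=p^{\leftarrow}-2e_1 .
\]

\subsection{Maximal isotopies and Markovian horseshoes}
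For an isotopy $I$ of $\T^2$ starting at the identity, $\Dom(I)$ is the set of points that move at some time. The isotopy is \emph{maximal} if no point of $\Dom(I)$ has a closed trajectory that is contractible in $\Dom(I)$. Every lift $F$ is the endpoint of the lift $\wh I$ of a maximal isotopy $I$ \cite{BCL}.

\begin{theorem}[Le Calvez \cite{LC05}]\label{thm:LC}
If $I$ is maximal, $\Dom(I)$ carries an oriented foliation such that each trajectory is homotopic in $\Dom(I)$, with fixed endpoints, to a path crossing the leaves from right to left.
\end{theorem}

Suppose that $\Dom(\wh I)\subset\R^2$ is connected, and let $\D$ be its universal cover, a plane. Lifting $\wh I$ gives a lift $\wt F$ of $F$ that commutes with the deck transformations. Each leaf $\phi$ of the lifted foliation is a properly embedded line in $\D$. By Theorem \ref{thm:LC}, the open half-plane $P(\phi)$ on its right satisfies
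\begin{equation}\label{eq:brouwer}
\wt F^{-1}\bigl(\ov{P(\phi)}\bigr)\subset P(\phi).
\end{equation}

\begin{definition}[\cite{GT24}]\label{def:horseshoe}
Two rectangles $R_1,R_2\subset\D$ have a \emph{Markovian intersection} if there are coordinates $(\xi,\eta)$ on a neighbourhood of $R_1\cup R_2$ in which $R_2=[0,1]^2$, the set $R_1\setminus R_2$ lies in $\{\eta<0\}\cup\{\eta>1\}$, and each of these two half-planes contains one of the top and bottom sides of $R_1$.

Let $F$ be a lift of a power of $g$, with $\wh I$ and $\wt F$ as above. Suppose that a rectangle $R\subset\D$ projects injectively into $U\subset\T^2$, and that $\wt F^j(R)$ and $W(R)$ have a Markovian intersection for some $j\geq1$ and at least two deck transformations $W$ of $\D\to\Dom(\wh I)$. We then say that $U$ contains a \emph{Markovian horseshoe} of $g$, namely the maximal invariant set of the projected rectangle under the corresponding power.
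\end{definition}

Exchanging the roles of $\wt F^j(R)$ and $W(R)$ amounts to replacing $F$ by $F^{-1}$, which preserves all our hypotheses.

\section{Rays and their twist}\label{sec:rays}

In this section $F$ is any normalized lift. Our goal is Proposition \ref{prop:mesh}, which contains Theorem \ref{thmC}.

\subsection{Stable and unstable rays}

\begin{lemma}\label{lem:rays}
There are closed, connected, unbounded sets $S^+,S^-,U^+,U^-\subset\R^2$, called \emph{rays}, such that for all $n\geq0$
\begin{equation}\label{eq:drift}
\pm x(F^n(z))\geq n\ \text{ for } z\in S^\pm,\qquad \pm x(F^{-n}(z))\geq n\ \text{ for } z\in U^\pm .
\end{equation}
Each ray has a point on $\{x=0\}$, its \emph{tip}, which lies in subcontinua of arbitrarily large width.
\end{lemma}

\begin{proof}
By symmetry it suffices to build $S^+$. Put $G=F-e_1$, so that $G^{-n}(p^\to)=p^\to-ne_1$. For large $i$, let $\ell_i$ be the horizontal half-line going right from $p^\to+ie_1$, and let $n_i$ be the least $n\geq 0$ for which $G^{-n}(\ell_i)$ meets $\{x\leq0\}$. Then $n_i$ is finite, and $n_i\to\infty$ because displacements are bounded. Let $\gamma_i$ be the part of $G^{-n_i}(\ell_i)$ after its last point on $\{x=0\}$, translated by an element of $\Z e_2$ so as to start on $\{0\}\times[0,1]$. We have $G^n(\gamma_i)\subset\{x\geq0\}$ for $0\leq n\leq n_i$.

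Along a subsequence, the starting points converge to a point $t$ and the sets $\gamma_i\cup\{\infty\}$ converge to a continuum $X$ of the sphere. Let $S^+$ be the component of $t$ in $X\setminus\{\infty\}$. It is closed, unbounded by boundary bumping, and satisfies \eqref{eq:drift}.

Fix $r>0$. For large $n$, the orbits of $p^\to$ and $p^\leftarrow$ show that the line $F^{-n}(\{x=0\})$ has points on both sides of the strip $\{0\leq x\leq r\}$. So it contains an arc crossing the strip. The translates of this arc by $\Z e_2$ miss $S^+$, by \eqref{eq:drift}, and cut the strip into bounded pieces. Hence the component of $t$ in $S^+\cap\{x\leq r\}$ is compact, and by boundary bumping it reaches $\{x=r\}$.
\end{proof}

By \eqref{eq:drift}, $S^++\Z^2$ is disjoint from $S^-+\Z^2$, and $U^++\Z^2$ is disjoint from $U^-+\Z^2$.

\subsection{The twist of a path}
Let $\A=\R^2/\Z e_2$. The map $F$ acts on $\A$ and fixes the distinct points $\up$ and $\dn$. Put $\A^*=\A\setminus\{\up,\dn\}$, and identify $\A$ with $\mathbb C\setminus\{0\}$ through $E(z)=e^{2\pi(x(z)+iy(z))}$. Let $(F_t)_{0\le t\le1}$ be the lift of a torus isotopy, with $F_0=\mathrm{id}$ and $F_1=F$. For $z\in\A^*$ set
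\[
\mu_t(z)=\frac{E(F_t(z))-E(F_t(\up))}{E(F_t(z))-E(F_t(\dn))}\in\mathbb C\setminus\{0\}.
\]
The \emph{twist} $\tw(\gamma)$ of a path $\gamma$ in $\A^*$ is the increment of $\frac1{2\pi}\arg\mu_0$ along $\gamma$. Let $\Delta(z)$ be the increment of $\frac1{2\pi}\arg\mu_t(z)$ as $t$ goes from $0$ to $1$. It is a continuous function on $\A^*$. Since $\mu_1=\mu_0\circ F$, homotopy invariance gives, for a path $\gamma$ from $a$ to $b$,
\begin{equation}\label{eq:cocycle}
\tw(F(\gamma))=\tw(\gamma)+\Delta(b)-\Delta(a).
\end{equation}
The same formula holds for $F^{-1}$, with $\Delta'=-\Delta\circ F^{-1}$ in place of $\Delta$.

As $x(z)\to+\infty$, $\mu_t(z)$ tends uniformly to $1$, so $\Delta(z)\to0$. As $x(z)\to-\infty$, it tends uniformly to $E(F_t(\up)-F_t(\dn))$, so $\Delta(z)\to2$. We may therefore fix an integer $c>\max(|x(\up)|,|x(\dn)|)$ such that
\begin{itemize}
\item $|\tw(\gamma)|<\frac12$ for every path $\gamma$ in $\{|x|\geq c\}$;
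\item $\Delta\geq1$ and $\Delta'\leq-1$ on $\{x\leq-c\}$;
\item $|\Delta|,|\Delta'|\leq\frac1{4C}$ on $\{x\geq c\}$.
\end{itemize}

For $j,r\geq c$, let $\A_{j,r}=\{-j\leq x\leq r\}\subset\A$. A continuum \emph{crosses} $\A_{j,r}$ if its image in $\A$ lies in $\A_{j,r}$ and meets both boundary circles. A \emph{crossing arc} is a simple arc in $\A_{j,r}\cap\A^*$ that goes from the left circle to the right one and meets them only at its endpoints. Every neighbourhood of a crossing continuum contains a crossing arc, whose endpoints can be any two points of the continuum on these circles.

\begin{lemma}\label{lem:parallel}
The twists of two disjoint crossing arcs differ by less than $2$.
\end{lemma}

\begin{proof}
Together with one arc of each boundary circle, they bound a disk. The function $\mu_0$ has one simple zero and one simple pole, so the boundary of this disk has twist $0$ or $\pm1$. Each of the two added arcs contributes less than $\frac12$ in absolute value.
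\end{proof}

\begin{lemma}[\textbf{Twisting Lemma}]\label{lem:twist}
There are integers $j,r\geq c$ with the following property. Let $\sigma\subset S^+-je_1$ and $\upsilon\subset U^+-je_1$ be continua that contain the translated tips and cross $\A_{j,r}$. Then every neighbourhood of $\sigma$ contains a crossing arc of twist greater than $4$, and every neighbourhood of $\upsilon$ contains one of twist less than $-4$.
\end{lemma}

\begin{proof}
We first choose $j$ so that the tips do not linger near $\up$ and $\dn$, where $\Delta$ may be unbounded. Let $t,t'$ be the tips of $S^+,U^+$, and put
\[
\nu(j)=\#\{k\geq0:|x(F^k(t))-j|\leq c\}+\#\{k\geq0:|x(F^{-k}(t'))-j|\leq c\}.
\]
By \eqref{eq:drift}, only times $k\leq J+c$ contribute to $\nu(1),\dots,\nu(J)$. Each point is counted for at most $2c+1$ values of $j$. So $\sum_{j\leq J}\nu(j)\leq B(J+c+1)$ with $B=4c+2$, and hence $\nu(j)\leq B$ for infinitely many $j$.

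Take such a $j$, and put $n=j+c+1$, $r=c+Cn$ and $a=t-je_1$. Each point of the forward orbit of $a$ in $\{|x|\leq c\}$ belongs to
\[
\{z\in\A:\ |x(z)|\leq c,\ \ |x(F^i(z))|\geq c\text{ for some }1\leq i\leq B\}.
\]
This is a compact subset of $\A^*$ that does not depend on $j$. Let $B'$ bound $|\Delta|$ on it.

Let $b\in\sigma$ satisfy $x(b)=r$, and let $\gamma$ be a crossing arc from $a$ to $b$. By \eqref{eq:drift} we have $F^n(\sigma)\subset\{x>c\}$, and the same holds for $\gamma$ if it lies close enough to $\sigma$. Among the points $F^k(a)$ with $0\leq k<n$, at least $(j-c)/C$ lie in $\{x\leq-c\}$, and at most $B$ lie in $\{|x|\leq c\}$. The points $F^k(b)$ with $0\le k<n$ all lie in $\{x\geq c\}$. By \eqref{eq:cocycle},
\[
\tw(\gamma)=\tw(F^n(\gamma))+\sum_{k=0}^{n-1}\bigl(\Delta(F^k(a))-\Delta(F^k(b))\bigr)
\geq-\frac12+\frac{j-c}{C}-BB'-\frac{2n}{4C}.
\]
The right-hand side is $j/(2C)-O(1)$, which exceeds $4$ for large $j$. The same computation with $F^{-1}$, $\Delta'$ and $t'$ gives twist at most $-j/(2C)+O(1)$ near $\upsilon$.
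\end{proof}

\subsection{The mesh, and the proof of Theorem \ref{thmC}}

\begin{proposition}\label{prop:mesh}
There are $M\geq1$ and nontrivial continua $\sigma^\pm\subset S^\pm$, $\upsilon^\pm\subset U^\pm$ such that every continuum $K\subset\R^2$ with $\diam K\geq M$ meets both sets $\sigma^\pm+\Z^2$, or meets both sets $\upsilon^\pm+\Z^2$.
\end{proposition}

\begin{proof}
Take $j,r$ from Lemma \ref{lem:twist}, and put $w=j+r$. Choose the four continua to contain the tips and to have width at least $w+2$. Choose $M$ so that a continuum of diameter at least $M$ and width less than $w+1$ has height exceeding that of each of the four by at least $1$.

Suppose that $K$ has width less than $w+1$. Each of the four continua then has an integer translate whose $x$-range contains that of $K$, and whose $y$-range is contained in that of $K$. This translate meets $K$, by Lemma \ref{lem:hex}.

Suppose now that $K$ has width at least $w+1$. Then integer translates of $K,\sigma^\pm,\upsilon^\pm$ contain continua $K_0,\sigma_0^\pm,\upsilon_0^\pm$ crossing $\A_{j,r}$, and we can take $\sigma_0^+,\upsilon_0^+$ as in Lemma \ref{lem:twist}. Assume that $K$ misses one of the sets $\sigma^\pm+\Z^2$ and one of the sets $\upsilon^\pm+\Z^2$. Consider the list
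\[
\sigma_0^+,\quad\sigma_0^-,\quad K_0,\quad\upsilon_0^-,\quad\upsilon_0^+ .
\]
Delete $\sigma_0^-$ if it meets $K_0$ in $\A$, and do the same for $\upsilon_0^-$. Consecutive terms of the remaining list are disjoint in $\A$. Replace them by nearby crossing arcs, with consecutive arcs still disjoint, so that the first has twist greater than $4$ and the last has twist less than $-4$. There are at most four steps in the list, and each changes the twist by less than $2$ by Lemma \ref{lem:parallel}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Apply Proposition \ref{prop:mesh} to a normalized $F=\wh f^q-w$. By \eqref{eq:drift}, the width of $F^n(K)$ in the first case, or of $F^{-n}(K)$ in the second, is at least $2n-O(1)$. The intermediate iterates of $\wh f$ change diameters by a bounded amount.
\end{proof}

For $N\geq0$ we will use the closed sets
\[
A_N^\pm=\bigcup_{|k|\leq N}F^k(\sigma^\pm+\Z^2),\qquad B_N^\pm=\bigcup_{|k|\leq N}F^k(\upsilon^\pm+\Z^2).
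\]
Each is a locally finite union of nontrivial continua. As $n\to+\infty$, we have $x\circ F^n\to\pm\infty$ uniformly on bounded subsets of $A_N^\pm$, and $x\circ F^{-n}\to\pm\infty$ uniformly on bounded subsets of $B_N^\pm$. In particular $A_N^+\cap A_{N'}^-=B_N^+\cap B_{N'}^-=\varnothing$ for all $N,N'$.

\section{The essential factor}\label{sec:factor}

We now collapse the dynamically bounded continua. Following \cite{GT24}, we call the quotient map the \emph{essential factor}. We call $g\in\Homeo_0(\T^2)$ \emph{frice} if its rotation set has interior and it is infinitely continuum-wise expansive.

\subsection{Construction}

\begin{proposition}\label{prop:factor}
Let $\wh f$ be as in Theorem \ref{thmA}. There is a monotone semiconjugacy $\pi$, homotopic to the identity, from $f$ to a frice homeomorphism $g$ with a lift satisfying $\rho(\wh g)=\rho(\wh f)$.
\end{proposition}

\begin{proof}
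By Theorem \ref{thmC}, a continuum is dynamically bounded exactly when all its iterates have diameter at most $M$. The family of these continua is therefore closed under Hausdorff limits. It is also closed under filling, under $\wh f^{\pm1}$, under integer translations, and under unions of two members that meet.

Declare two points equivalent if some member contains both. This is a closed equivalence relation. Each class is closed and connected, and its iterates have diameter at most $M$. So it is a maximal member of the family, and equals its filling. A class meeting its translate by $v\in\Z^2\setminus\{0\}$ would equal that translate and be unbounded. Hence the classes project injectively to $\T^2$, where they satisfy the hypotheses of Theorem \ref{thm:moore}. Let $\pi$ be the resulting map.

A lift $\wh\pi$ commutes with $\Z^2$, is at bounded distance from the identity, and has the classes as fibres. Since $\wh f$ permutes the classes, $\wh g\,\wh\pi=\wh\pi\wh f$ defines a homeomorphism $\wh g$ that commutes with $\Z^2$. It lifts some $g\in\Homeo_0(\T^2)$. As $\wh\pi-\mathrm{id}$ is bounded, $\rho(\wh g)=\rho(\wh f)$. For the same reason, if $K$ is a dynamically bounded continuum for $\wh g$, then the continuum $\wh\pi^{-1}(K)$ is dynamically bounded for $\wh f$. It is then a single class, and $K$ is a point.
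\end{proof}

\subsection{Expansion and tightness}
From here to the end of Section \ref{sec:horseshoes}, $g$ is a frice homeomorphism and $F$ is a normalized lift of a power $g^q$. The constant $M$ and the sets $A_N^\pm$, $B_N^\pm$ are those of $F$.

\begin{lemma}\label{lem:expansive}
For each $\varepsilon>0$ there is $N$ such that every continuum $K\subset\R^2$ with $\diam K\geq\varepsilon$ satisfies $\diam F^n(K)>M$ for some $|n|\leq N$. In particular, $K$ meets both $A_N^\pm$ or both $B_N^\pm$.
\end{lemma}

\begin{proof}
Otherwise take a counterexample for each $N$ and translate it to meet $[0,1]^2$. A Hausdorff limit of these is a nontrivial dynamically bounded continuum. The last claim follows from Proposition \ref{prop:mesh}.
\end{proof}

\begin{proposition}\label{prop:tight}
The map $g$ is tight.
\end{proposition}

\begin{proof}
This is Kato's splitting argument \cite{Ka}. Take $N$ for $\varepsilon=\frac1{10}$, and let $K\subset\R^2$ be a continuum with $\diam K\geq\varepsilon$. Some $F^n(K)$ with $|n|\leq N$ has diameter greater than $1$, so it contains two points at distance exactly $\frac12$. The closed $\varepsilon$-balls around them contain subcontinua of $F^n(K)$ of diameter at least $\varepsilon$, whose projections to $\T^2$ are at least $3\varepsilon$ apart. By induction, the projection of $K$ has $s_{\pm kNq}(\varepsilon,\cdot)\geq2^k$ for all $k$. Every nontrivial continuum of $\T^2$ has an iterate containing such a projection, and a fixed shift of time does not affect $h_\pm$.
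\end{proof}

\section{The essential factor is mixing}\label{sec:mixing}

We show that every open set contains both kinds of continua appearing in Lemma \ref{lem:expansive}, and that the iterates of one kind run into the other.

\begin{lemma}\label{lem:both}
Every nonempty open set $V\subset\R^2$ contains, for some $N$, a continuum meeting both $A_N^\pm$ and a continuum meeting both $B_N^\pm$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:expansive}, a closed disk in $V$ is of one of the two kinds. Say it meets both $B_N^\pm$, the other case being symmetric. Then $V$ contains a nontrivial continuum $K\subset B_N^+$. As $K$ misses every $B^-_{N'}$, Lemma \ref{lem:expansive} shows that it meets both $A_{N'}^\pm$ for large $N'$.
\end{proof}

\begin{lemma}[\textbf{Crossing Lemma}]\label{lem:crossing}
Let $V\subset\R^2$ be bounded and $N\geq0$. The following holds for all large $n$: if $K,L\subset V$ are continua, $K$ meets both $A_N^\pm$ and $L$ meets both $B_N^\pm$, then $F^n(K)\cap L\neq\varnothing$.
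\end{lemma}

\begin{proof}
The continuum $K$ meets two sets $S_K^\pm$ of the form $F^k(S^\pm+v)$, and $L$ meets two sets $U_L^\pm$ of the form $F^k(U^\pm+v)$. All four can be taken from a finite list depending only on $V$ and $N$, so the constants below do not depend on $K$ and $L$.

Fix a strip $\Sigma=\{|x|\leq r\}$ containing $V$, $\up$ and $\dn$. By \eqref{eq:drift} there is $m$ such that $F^n(S_K^\pm)$ and $F^{-n}(U_L^\pm)$ lie in $\{\pm x>r\}$ for all $n\geq m$. Choose $H$ with $F^{m}(V)\cup F^{-m}(V)\subset\{|y|<H\}$, and put
\[
T^\pm=\Sigma\cap\{\pm y\geq H\},\quad
\Gamma=F^m(S_K^-\cup K\cup S_K^+),\quad
\Gamma'=F^{-m}(U_L^-\cup L\cup U_L^+).
\]
The closed connected set $\Gamma$ separates $T^+$ from $T^-$. Otherwise it would miss a proper line that runs from $T^-$ to $T^+$ and lies in $\Sigma$ outside a compact set. But $\Gamma$ is unbounded in both $\{x>r\}$ and $\{x<-r\}$, so it has points on both sides of such a line. The same applies to $\Gamma'$.

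Let $\alpha^\pm\subset T^\pm$ be translates of the segment $[\up,\dn]$ by elements of $\Z e_2$. For large $n$, each of the arcs $F^n(\alpha^\pm)$ has one endpoint in $T^+$ and the other in $T^-$, so it meets $\Gamma'$. Thus $F^{-n}(\Gamma')$ meets both $T^+$ and $T^-$. Inside $\Sigma$, this set coincides with the continuum $F^{-n-m}(L)$, which must therefore meet $\Gamma$. So $L$ meets $F^{n+m}(\Gamma)$. Inside $\Sigma$, the latter set coincides with $F^{n+2m}(K)$.
\end{proof}

\begin{proposition}\label{prop:mixing}
The map $g$ is topologically mixing, and so is every lift $\wh g$ with $0\in\inter\rho(\wh g)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:both} and \ref{lem:crossing}, $F$ is topologically mixing, and hence so is $g^q$. If $0\in\inter\rho(\wh g)$, we may take $F=\wh g^q$. A homeomorphism with a mixing $q$-th power is mixing, as one sees by considering the first $q$ preimages of the target open set.
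\end{proof}

\section{Horseshoes in every open set}\label{sec:horseshoes}

The goal of this section is the following statement.

\begin{proposition}\label{prop:horseshoe}
Every nonempty open set $U\subset\T^2$ contains a Markovian horseshoe of $g$.
\end{proposition}

Fix any maximal isotopy whose lift $\wh I$ ends at $F$, and a foliation given by Theorem \ref{thm:LC}. The fixed point set of $F$ contains no nontrivial continuum, so $\Dom(\wh I)$ is connected and dense. Let $V$ be an open round disk whose closure lies in $\Dom(\wh I)$ and projects injectively into $U$. We fix a lift of $\ov V$ to $\D$, and use the same letter for a subset of $\ov V$ and for its copy in this lift. The map $F$ acts in $\R^2$, and $\wt F$ acts in $\D$.

\subsection{Two lemmas}
The first one detects in finite time that a continuum will be stretched.

\begin{lemma}\label{lem:growth}
For all large $k$, every continuum $K\subset V$ with $\diam F^k(K)\geq M$ meets both $A_k^\pm$.
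\end{lemma}

\begin{proof}
Take a continuum $K'\subset F^k(K)$ with $M\leq\diam K'\leq2M$. Suppose that it has a point in $\{x\geq0\}$. If a translate $\upsilon^++v$ meets $K'$, then $x(v)\geq-c$ for a constant $c$ independent of $K$ and $k$. So $F^{-k}(\upsilon^++v)$ lies in $\{x\geq k-c\}$ and meets $V$, which is impossible for large $k$. Hence $K'$ misses $\upsilon^++\Z^2$. If instead $K'\subset\{x<0\}$, it misses $\upsilon^-+\Z^2$ in the same way. In both cases $K'$ meets both $\sigma^\pm+\Z^2$, by Proposition \ref{prop:mesh}.
\end{proof}

The second lemma is the only place where the foliation is chosen from.

\begin{lemma}\label{lem:halfplanes}
Let $\lambda\subset V$ be a nontrivial continuum whose forward iterates have bounded diameter. There are leaves $\phi_1,\dots,\phi_4$ in $\D$, whose projections to $\R^2$ miss $V$, such that the sets $\ov{P(\phi_i)}$ are pairwise disjoint and $\wt F^{-n}(\lambda)$ meets every $P(\phi_i)$ for all large $n$.
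\end{lemma}

\begin{proof}
The leaves in $\R^2$ have uniformly bounded width, as observed in \cite{LT}. Indeed, the transverse paths of $\up$ and $\dn$, repeated periodically, give two curves in a vertical strip, one going up and one going down. A segment of leaf crossing the strip would have intersection numbers of opposite signs with them, whereas all its crossings with such paths have the same sign. The same holds for each integer translate of the strip.

The continuum $\lambda$ cannot meet both $A_N^\pm$, so by Lemma \ref{lem:expansive} it contains points $z^\pm$ with $x(F^{-k}(z^\pm))\to\pm\infty$. Let $\gamma^\pm\subset\D$ be the past trajectory of $z^\pm$ under the lifted isotopy, and let $\phi^\pm$ be the leaf through $\wt F^{-k}(z^\pm)$. For large $k$, the projection of $\phi^+$ lies to the right of those of $V$, $\gamma^-$ and $\phi^-$. By \eqref{eq:brouwer}, $z^+\notin\ov{P(\phi^+)}$. So the connected set $V\cup\gamma^-\cup\phi^-$ misses $\ov{P(\phi^+)}$. Symmetrically, $V\cup\gamma^+\cup\phi^+$ misses $\ov{P(\phi^-)}$. These two closed half-planes are therefore disjoint, and $\wt F^{-n}(z^\pm)\in P(\phi^\pm)$ for all $n>k$.

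Now repeat the construction, with a larger value of $k$, for a nontrivial subcontinuum of $\lambda\cap\wt F^{k+1}(P(\phi^+))$. The two new leaves lie in $P(\phi^+)$. So do their half-planes, because these miss $V$. Doing the same for $\phi^-$ gives the four leaves.
\end{proof}

\subsection{Proof of Proposition \ref{prop:horseshoe}}
We look for a rectangle whose top and bottom lie on preimages of vertical lines, and whose left and right sides lie on images of two of the leaves $\phi_i$. The other two leaves will provide the two deck transformations.

\step{Step 1. Level arcs and their limit.}
Let $V''\subset V'\subset V$ be concentric closed disks of distinct radii. By Lemma \ref{lem:both}, $V''$ has points at which $x\circ F^m$ tends to $+\infty$, and points at which it tends to $-\infty$. So for each integer $a\geq0$ and all large $m$, the line $F^{-m}(\{x=aM\})$ meets $V''$. It then contains an arc $\lambda_{a,m}\subset V'$ joining $V''$ to $\partial V'$.

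By a diagonal argument, restrict $m$ to a sequence along which $\lambda_{a,m}$ has a Hausdorff limit $\lambda_a$ for every $a$. Let $\lambda$ be an accumulation point of the sequence $(\lambda_a)$. It is a nontrivial continuum.

We claim that $\diam F^k(\lambda)\leq M$ for every $k$ to which Lemma \ref{lem:growth} applies. If not, then $\diam F^k(\lambda_{a,m})>M$ for some $a$ and all large $m$, so $\lambda_{a,m}$ meets $A_k^+\cap V$. This is impossible, since $x\circ F^m$ equals $aM$ on the arc and tends uniformly to $+\infty$ on $A_k^+\cap V$.

\step{Step 2. Four half-planes.}
Apply Lemma \ref{lem:halfplanes} to $\lambda$, fix a large $n$, and put
\[
Q_i=\wt F^n\bigl(\ov{P(\phi_i)}\bigr),\qquad Q_i'=\wt F(Q_i).
\]
The interior of each $Q_i$ meets $\lambda$. The sets $Q_i'$ are pairwise disjoint, and $Q_i\subset\inter Q_i'$ by \eqref{eq:brouwer}. So there is $\varepsilon>0$ such that any continuum in $V$ that meets $Q_i$ and leaves $Q_i'$ has a subcontinuum in $Q_i'$ of diameter at least $\varepsilon$. Take $N$ from Lemma \ref{lem:expansive} for this $\varepsilon$.

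By Step 1, the filling of $\lambda$ has forward iterates of bounded diameter, so it misses one of the sets $A_N^\pm$. Let $D\subset V$ be an open topological disk that contains $\lambda$ and misses that set. By Lemma \ref{lem:expansive},
\begin{equation}\label{eq:D}
\text{every continuum in $D$ of diameter at least $\varepsilon$ meets both $B_N^\pm$.}
\end{equation}

\step{Step 3. Two nested rectangles.}
Let $D'\subset D$ be a compact neighbourhood of $\lambda$. Cover the compact sets $\partial Q_i\cap D'$ by finitely many arcs of the lines $\partial Q_i$, all contained in $D$. Let $d$ be the total number of these arcs. Choose $m$ so large that Lemma \ref{lem:growth} applies with $k=m$, and that more than $3d^2$ of the arcs $\lambda_{a,m}$ lie in $D'$ and meet all four sets $Q_i$.

In each of them, take a minimal subarc meeting all four sets. Its endpoints lie on the boundaries of two different $Q_i$, and it meets these two sets nowhere else. By the pigeonhole principle, four of these disjoint subarcs join the same two covering arcs, which we may assume to lie in $\partial Q_1$ and $\partial Q_2$. Choose coordinates $(\xi,\eta)$ on $\D$ in which
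\[
O:=\D\setminus(Q_1\cup Q_2)=(0,1)\times\R
\]
and the four subarcs are $[0,1]\times\{s\}$ for $s=-1,0,1,2$. Put $R=[0,1]^2$ and $R_0=[0,1]\times[-1,2]$. The boundary of $R_0$ lies in the disk $D$, so $R_0\subset D$.

\emph{From now on, $K$ denotes a vertical continuum of $R$, and $L$ a horizontal continuum of $R_0$.} Any $K$ joins two different arcs $\lambda_{a,m}$, so $\diam F^m(K)\geq M$, and $K$ meets both $A_m^\pm$ by Lemma \ref{lem:growth}. For $i=3,4$, the half-plane $Q_i$ lies in $O$ and meets the top and bottom of $R_0$, so it meets every $L$. Also $L$ leaves $Q_i'$, since it meets $Q_1$. By \eqref{eq:D}, $L\cap Q_i'$ contains a continuum meeting both $B_N^\pm$. The Crossing Lemma now gives $j\geq n+2$ such that, in $\R^2$,
\begin{equation}\label{eq:plane}
F^j(K)\ \text{ meets }\ L\cap Q_i'\quad\text{for all $K$, all $L$, and $i=3,4$.}
\end{equation}

\step{Step 4. Lifting the crossings.}
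Fix $i\in\{3,4\}$. The set of points of $R$ that $F^j$ sends into $R_0\cap Q_i'$ is the disjoint union of finitely many compact sets
\[
E_W=\{z\in R:\wt F^j(z)\in W(R_0\cap Q_i')\},
\]
where $W$ is a deck transformation. We claim that for one of these, $F^j(K\cap E_W)$ meets $L$ for all $K$ and $L$.

Otherwise, choose for each $W$ a pair $K_W,L_W$ for which this fails. We apply Lemma \ref{lem:hex} twice. The disjoint compact sets $F^j(K_W\cap E_W)$ contain no vertical continuum of $R_0$, since each misses the corresponding $L_W$. So some $L$ misses all of them. Next, the disjoint compact sets $E_W\cap F^{-j}(L)$ contain no horizontal continuum of $R$, since each misses the corresponding $K_W$. So some $K$ misses all of them. This pair $K,L$ contradicts \eqref{eq:plane}.

Let $W_i$ be given by the claim, and put $G_i=W_i^{-1}\wt F^j=\wt F^jW_i^{-1}$. Then, in $\D$,
\begin{equation}\label{eq:cover}
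G_i(K)\ \text{ meets }\ L\cap Q_i'\quad\text{for all $K$ and $L$.}
\end{equation}
In particular, $W_i^{-1}(R)$ meets $\wt F^{-j}(Q_i')\subset P(\phi_i)$. It does not meet $\phi_i$, whose projection misses $V$. Hence $W_i^{-1}(R)\subset P(\phi_i)$, and so $W_3\neq W_4$. Moreover, $W_i^{-1}(R)$ lies in the complement of $\ov{P(\phi_1)}\cup\ov{P(\phi_2)}$. That complement equals $\wt F^{-n}(O)$, and is forward invariant by \eqref{eq:brouwer}. Therefore
\begin{equation}\label{eq:inside}
G_i(R)\subset O\qquad(i=3,4).
\end{equation}

\step{Step 5. The Markovian intersections.}
Let $i\in\{3,4\}$, and let $L$ be the top or the bottom side of $R_0$. By \eqref{eq:cover} and Lemma \ref{lem:hex}, the set $R\cap G_i^{-1}(L)$ contains a horizontal continuum of $R$. Its image under $G_i$ misses $R$. So does its image under the other map, because $W_3(R_0)$ and $W_4(R_0)$ are disjoint. Replace this continuum by a nearby horizontal arc of $R$ that meets $\partial R$ only at its endpoints. By \eqref{eq:inside}, each of $G_3,G_4$ sends the arc into $\{\eta>1\}$ or into $\{\eta<0\}$. We record this as a pair of signs.

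This gives four arcs, among which both signs occur in each of the two positions. A subset of $\{+,-\}^2$ without two opposite elements has a constant coordinate. So two of the arcs have opposite signs in both positions, and in particular they are disjoint. Let $R'\subset R$ be the rectangle between them. For $i=3,4$, the rectangle $G_i(R')$ lies in $O$, and its top and bottom lie in different components of $O\setminus R'$. After a change of coordinates that preserves $O$ and makes $R'$ the unit square, this says that $\wt F^j(R')$ and $W_i(R')$ have a Markovian intersection. As $R'\subset V$, the proof is complete. \qed

\begin{corollary}\label{cor:measure}
Every nonempty open set $U\subset\T^2$ contains a periodic point of $g$, and has positive mass for some $g$-invariant probability without atoms.
\end{corollary}

\begin{proof}
Use the last coordinates above. Each component of $G_3-\mathrm{id}$ has opposite signs on the corresponding pair of opposite sides of $R'$. By the Poincar\'e--Miranda theorem, $G_3$ has a fixed point in $R'$, and it projects to a periodic point in $U$.

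For $i=3,4$, the image under $G_i$ of a vertical continuum of $R'$ contains another one. By induction and compactness, every sequence in $\{3,4\}^\Z$ is the itinerary of an $F^j$-orbit through the disjoint compact sets $R'\cap G_i^{-1}(R')$. So $g^{qj}$ has a compact invariant set in $U$ that factors onto the full shift on two symbols. The uniform Bernoulli measure lifts to an invariant probability on this set, which has no atoms. Average its first $qj$ images under $g$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:proof}

Let $\pi$ and $g$ be given by Proposition \ref{prop:factor}. For each member $U_k$, $k\geq1$, of a countable basis of $\T^2$, take a probability $\mu_k$ as in Corollary \ref{cor:measure}. Then $\sum_k2^{-k}\mu_k$ is a $g$-invariant probability with full support and no atoms. By Theorem \ref{thm:OU}, some homeomorphism $\psi$ homotopic to the identity sends it to Lebesgue measure.

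Replace $g$ by $\psi g\psi^{-1}$ and $\pi$ by $\psi\pi$. The new map preserves area, which is (2). A lift of $\psi$ is at bounded distance from the identity, so the new map has the same rotation set and is still frice, which gives (1) and (4). Propositions \ref{prop:mixing}, \ref{prop:tight} and \ref{prop:horseshoe} and Corollary \ref{cor:measure} hold for every frice homeomorphism, and they give (3), (5) and (6). \qed

\end{document}
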